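\documentclass[prd,preprint,nofootinbib,tightenlines,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm,booktabs,hyperref}
\renewcommand*{\d}{\mathop{}\!\mathrm{d}}
\newcommand*{\e}{\mathrm{e}}
\renewcommand*{\i}{\mathrm{i}}
\newcommand*{\E}{\mathcal{E}}
\renewcommand*{\P}{\mathcal{P}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\Sp}{\bm{\mathcal{S}}}
\newcommand*{\tr}{\operatorname{tr}}

\begin{document}

\title{Three-dimensional rest frame energy and momentum densities at fixed light front time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain static three-dimensional rest frame densities for all sixteen components of the energy-momentum tensor of a massive target with any spin. For any wave packet and at any light front time, the expectation value of the tensor is exactly a superposition of boosted copies of these densities. The weight in the superposition is the only phase space distribution that moves freely, respects linear bounds on the momentum of the packet, and has the correct position marginal. The same three conditions fix a distribution for every linear synchronization convention, and we prove that it yields wave-packet-independent densities only for light front synchronization. The two-dimensional densities of Freese and Miller follow from integrals over the longitudinal coordinate, and we supply a term missing from their spin-half energy density. The energy dipole moment is $-\frac12\hat e_z\times\Sp$ for any spin $\Sp$, and the $D$-term measures the elongation of the longitudinal momentum density.
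\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The gravitational form factors of a hadron carry information about where its energy, momentum and internal stresses are located~\cite{Polyakov}. To turn them into densities, one must separate the structure of the hadron from the wave packet in which it was prepared. The light front formalism does this exactly in two dimensions~\cite{Burkardt,FMconv}. Freese and Miller~\cite{FMem,FM} showed that the resulting densities describe a target at rest, by using the tilted light front coordinates of Ref.~\cite{BBM}:
\begin{align}
  x^0=\tau=t_{\rm IF}+z_{\rm IF}\,,\qquad
  (x^1,x^2,x^3)=(x_{\rm IF},y_{\rm IF},z_{\rm IF})\,,
\end{align}
where IF denotes the instant form. In Ref.~\cite{FM} they gave densities for all sixteen components of the energy-momentum tensor (EMT) of spin-zero and spin-half targets, and found an energy dipole moment of $-1/4$ for the latter. Their factorization requires the $z$ coordinate to be integrated out.

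Two-dimensional distributions are now available for all light front components in the nucleon~\cite{WonLorce}, and have been studied for spin one~\cite{FreeseCosyn,Tezgin} and spin three-halves~\cite{Lee}. The situation in three dimensions is less settled. Breit frame distributions appear as the leading term of an expansion~\cite{Li,FMconv}, while sharply localized packets give a different answer~\cite{Epelbaum}. The phase space approach~\cite{LMT} gives distributions that depend on the average momentum and, in a generic frame, on time~\cite{LMSW}. Miller has argued that static, spherically symmetric densities cannot be defined for relativistic systems~\cite{Miller}. On the light front, longitudinal structure has been studied through skewness~\cite{Diehl,Brodsky} and through a boost-invariant longitudinal coordinate~\cite{MB,FLM}. We know of no exact separation of the wave packet from light front densities in three dimensions.

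Here we give such a separation. For a target of mass $m>0$ and any spin, in any state $|\varPsi\rangle$,
\begin{subequations}
\label{eqn:main}
\begin{gather}
  \langle\varPsi|\hat T^{\mu\nu}(\bm x,\tau)|\varPsi\rangle
  =\int\d^3\bm K\int\d^3\bm R\;
  (\varLambda_K)^\mu{}_\alpha(\varLambda_K)^\nu{}_\beta\,
  \tr\big[W(\bm R,\bm K,\tau)\,\T^{\alpha\beta}(\bm b)\big]\,,
  \\
  \bm b_\perp=\bm x_\perp-\bm R_\perp\,,\qquad
  b_z=\frac{\bm K\cdot(\bm x-\bm R)}{m}\,.
  \label{eqn:b}
\end{gather}
\end{subequations}
The matrix $\varLambda_K$ is the light front boost from rest to momentum $\bm K$, and the trace is over helicity. The smearing function $W$, given in Eq.~(\ref{eqn:W}), depends on the wave packet and not on the operator or its form factors. The intrinsic EMT $\T^{\alpha\beta}$, given in Eq.~(\ref{eqn:T}), depends on neither the wave packet nor time. Equation~(\ref{eqn:main}) is the formula that would describe an ensemble of identical, freely moving bodies, with $\bm b$ the position in the rest frame of each body. The coordinate $mb_z$ has the form of the boost-invariant variable of Refs.~\cite{MB,FLM}.

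A factorization can often be arranged in several ways, so we also prove two uniqueness statements. Three elementary conditions determine $W$ for any linear synchronization convention. A wave-packet-independent $\T^{\alpha\beta}$ then exists if and only if the convention is light front synchronization. We make no claim that $W$ or the densities are pointwise positive, and the densities are not in general spherically symmetric. Table~\ref{tab:compare} compares our results with those of Ref.~\cite{FM}.

\begin{table}[t]
\setlength{\tabcolsep}{0.7em}
\begin{tabular}{lcc}
\toprule
 & Ref.~\cite{FM} & This work\\
\midrule
Spatial dimensions & two & three, Eq.~(\ref{eqn:main})\\
Target spin & $0$ and $1/2$ & any, Eq.~(\ref{eqn:anyspin})\\
Smearing function & depends on tensor rank & one for all operators, Eq.~(\ref{eqn:W})\\
Energy dipole moment & $-\frac14\hat e_z\times\hat{\bm s}$ & $-\frac12\hat e_z\times\Sp$, Eq.~(\ref{eqn:dipole})\\
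Longitudinal size & not defined & Eq.~(\ref{eqn:radii})\\
\bottomrule
\end{tabular}
\caption{Rest frame EMT densities in tilted coordinates. Here $\hat{\bm s}$ is a unit polarization vector and $\Sp$ denotes the spin matrices.}
\label{tab:compare}
\end{table}

Section~\ref{sec:currents} fixes notation, and Sec.~\ref{sec:convolution} presents the formalism and the uniqueness statements. Sections~\ref{sec:zero}, \ref{sec:half} and \ref{sec:any} treat spin zero, spin half and arbitrary spin, and Sec.~\ref{sec:end} concludes. Identities are collected in Appendix~\ref{sec:basic} and proofs in Appendix~\ref{sec:proof}. Components refer to tilted coordinates unless stated otherwise.

\section{Energy and momentum currents in tilted coordinates}
\label{sec:currents}

We use the conventions of Ref.~\cite{FM}. The scalar product is
\begin{align}
  a\cdot b=a^0b^0-a^0b^3-a^3b^0-\bm a_\perp\cdot\bm b_\perp\,.
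\end{align}
The null vector $n^\mu=(0;0,0,-1)$ satisfies $n\cdot x=\tau$, and $\bar n^\mu=(1;0,0,0)$ is the four-velocity of a body at rest. Energy and momentum are defined by $p\cdot x=E\tau-\bm p\cdot\bm x$, so that
\begin{align}
  p_z=n\cdot p=E+p_z^{\rm IF}>0\,,\qquad
  E=\bar n\cdot p=\frac{m^2+\bm p^2}{2p_z}\,.
\end{align}
A target at rest has $\bm p=m\hat e_z$. The energy density, momentum density, energy flux and stress tensor are
\begin{align}
  \label{eqn:dictionary}
  \E=T^{00}-T^{03},\quad
  \bm\P=(T^{01},T^{02},T^{00}),\quad
  \mathcal F_E^i=T^{i0}-T^{i3},\quad
  (S^{i1},S^{i2},S^{i3})=(T^{i1},T^{i2},T^{i0})\,.
\end{align}

States $|\bm p,\lambda\rangle$ have light front helicity $\lambda$ and norm $2p_z(2\pi)^3\delta^3(\bm p-\bm p')\delta_{\lambda\lambda'}$. We describe a wave packet by
\begin{align}
  \label{eqn:packet}
  \phi_\lambda(\bm p)=\frac{\langle\bm p,\lambda|\varPsi\rangle}{\sqrt{2\,n\cdot p}}\,,\qquad
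  \psi_\lambda(x)=\int\frac{\d^3\bm p}{(2\pi)^3}\,\phi_\lambda(\bm p)\,\e^{-\i p\cdot x}\,.
\end{align}
Then $\sum_\lambda|\psi_\lambda|^2$ is a non-negative density with unit integral. We write $P=(p+p')/2$ and $\varDelta=p'-p$, and abbreviate
\begin{align}
  \int_{pp'}=\int\frac{\d^3\bm p\,\d^3\bm p'}{(2\pi)^6}\,,\qquad
  \rho_{\lambda\lambda'}=\phi_\lambda(\bm p)\,\phi^*_{\lambda'}(\bm p')\,.
\end{align}
The physical EMT is
\begin{align}
  \label{eqn:physical}
  \langle\varPsi|\hat T^{\mu\nu}(x)|\varPsi\rangle
  =\sum_{\lambda\lambda'}\int_{pp'}\rho_{\lambda\lambda'}\,\e^{\i\varDelta\cdot x}\,
  \frac{\langle\bm p',\lambda'|\hat T^{\mu\nu}(0)|\bm p,\lambda\rangle}{2\sqrt{(n\cdot p)(n\cdot p')}}\,.
\end{align}
We take $\phi_\lambda$ to be smooth with compact support, and matrix elements to be continuous and polynomially bounded. Densities are understood as tempered distributions. Mixed states follow by linearity.

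\section{Convolution formalism in three dimensions}
\label{sec:convolution}

A convolution in position alone cannot work in three dimensions. At fixed $\bm\varDelta$ with $\varDelta_z\neq0$, the invariant $\varDelta^2$ takes every negative value as $\bm P$ varies. A form factor therefore cannot be taken out of the $\bm P$ integral in Eq.~(\ref{eqn:physical}). Physically, the parts of a packet that move differently are stretched and sheared differently along $z$. We therefore let the smearing function depend on momentum as well as position.

\subsection{Smearing function}
\label{sec:smear}

To compare synchronization conventions, let $\tau=t_{\rm IF}+\zeta z_{\rm IF}$ with $0\le\zeta\le1$. Up to a rotation, this covers every linear convention with spacelike or null planes of equal time. Einstein synchronization is $\zeta=0$ and light front synchronization is $\zeta=1$. In each case we define $n$ by $n\cdot x=\tau$ and $\bm p$ by $p\cdot x=E\tau-\bm p\cdot\bm x$. Equations~(\ref{eqn:packet})--(\ref{eqn:physical}) then hold as written.

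We consider smearing functions that are linear in the density matrix and covariant under spacetime translations:
\begin{align}
  \label{eqn:kernel}
  W_{\lambda\lambda'}(\bm R,\bm K,\tau)\,\d^3\bm K
  =\sum_{\sigma\sigma'}\int_{pp'}\rho_{\sigma\sigma'}\,\e^{\i\varDelta\cdot R}\,
  \mu^{\sigma\sigma'}_{\lambda\lambda'}(\bm p,\bm p';\d^3\bm K)\,,
\end{align}
where $R=(\tau;\bm R)$. The kernel $\mu$ may be any finite complex measure in $\bm K$ that is weakly continuous in $\bm p$ and $\bm p'$. We impose three conditions.
\begin{enumerate}
\item[(i)] \emph{Free motion.} $(\partial_\tau+\bm v\cdot\bm\nabla_R)W=0$, where $\bm v=\bm\nabla E(\bm K)$.
\item[(ii)] \emph{Momentum support.} If $\phi$ vanishes outside a closed convex set of momenta, then $W$ vanishes for $\bm K$ outside that set. In other words, a linear bound on momentum that the packet obeys with certainty is also obeyed by $W$.
\item[(iii)] \emph{Position marginal.} $\int\d^3\bm K\,W_{\lambda\lambda'}=\psi_\lambda(R)\psi^*_{\lambda'}(R)$.
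\end{enumerate}
The ordinary Wigner function of a free non-relativistic particle has all three properties. We do not assume covariance under boosts.

\emph{For each $\zeta$, exactly one smearing function of the form (\ref{eqn:kernel}) satisfies (i)--(iii).} It is
\begin{align}
  \label{eqn:Wgeneral}
  W_{\lambda\lambda'}(\bm R,\bm K,\tau)
  =\int_{pp'}\rho_{\lambda\lambda'}\,\e^{\i\varDelta\cdot R}\,
  \delta^3\big(\bm K-\bm K(\bm p,\bm p')\big)\,,
\end{align}
where $\bm K(\bm p,\bm p')$ is the unique point on the segment from $\bm p$ to $\bm p'$ whose on-shell four-momentum obeys $K\cdot\varDelta=0$. This is proved in Appendix~\ref{sec:unique}. For light front synchronization the point is
\begin{align}
  \label{eqn:K}
  \bm K(\bm p,\bm p')=\frac{\sqrt{p'_z}\;\bm p+\sqrt{p_z}\;\bm p'}{\sqrt{p_z}+\sqrt{p'_z}}\,,
  \qquad K_z=\sqrt{p_zp'_z}\,.
\end{align}

Modified Wigner functions that follow classical trajectories exactly are an established idea. They have been constructed for free relativistic particles~\cite{Zavialov} and for pulses in dispersive media~\cite{Alonso}. In one dimension, the geometric mean in Eq.~(\ref{eqn:K}) is that of the Unterberger distribution~\cite{Unterberger,Bertrand}. Condition (ii) ties the choice to the synchronization convention, and without it other choices are possible.

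\subsection{Intrinsic densities}
\label{sec:intrinsic}

We return to $\zeta=1$. Boost a pair $p,p'$ by $\varLambda_K^{-1}$, with $\bm K$ given by Eq.~(\ref{eqn:K}). The two momenta then have equal energy, and they depend only on their difference $\bm k$, which ranges over all of $\mathbb R^3$. To write them, define
\begin{align}
  \label{eqn:defs}
  \kappa=\frac{\bm k^2}{4m^2}\,,\qquad
  \kappa_z=\frac{k_z^2}{4m^2}\,,\qquad
  c=\sqrt{1+\kappa_z}\,,\qquad
  \bm w=\frac{k_z\bm k-\bm k^2\hat e_z}{4m^2(1+c)}\,.
\end{align}
The boosted momenta are
\begin{align}
  \label{eqn:pair}
  p_\pm^\mu=P^\mu\pm\tfrac12k^\mu\,,\qquad
  P^\mu=m\,(c;\bm w)\,,\qquad
  k^\mu=(k_z;\bm k)\,,
\end{align}
and $\varDelta^2=-\bm k^2$. Changing variables in Eq.~(\ref{eqn:Wgeneral}) gives
\begin{align}
  \label{eqn:W}
  W_{\lambda\lambda'}(\bm R,\bm K,\tau)
  =\frac{K_z}{m}\int\frac{\d^3\bm k}{(2\pi)^6\,c}\,
  \phi_\lambda(\varLambda_Kp_-)\,\phi^*_{\lambda'}(\varLambda_Kp_+)\,
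  \e^{\i(\varLambda_Kk)\cdot R}\,.
\end{align}
Its momentum marginal is also exact: $\int\d^3\bm R\,W_{\lambda\lambda'}=\phi_\lambda(\bm K)\phi^*_{\lambda'}(\bm K)/(2\pi)^3$.

\emph{With this smearing function, Eq.~(\ref{eqn:main}) holds for every wave packet and every $\tau$, with the intrinsic EMT}
\begin{align}
  \label{eqn:T}
  \T^{\mu\nu}_{\lambda'\lambda}(\bm b)
  =\int\frac{\d^3\bm k}{(2\pi)^3}\,\tilde\T^{\mu\nu}_{\lambda'\lambda}(\bm k)\,\e^{-\i\bm k\cdot\bm b}\,,
  \qquad
  \tilde\T^{\mu\nu}_{\lambda'\lambda}(\bm k)
  =\frac{\langle\bm p_+,\lambda'|\hat T^{\mu\nu}(0)|\bm p_-,\lambda\rangle}{2m}\,.
\end{align}
No other intrinsic EMT with a continuous Fourier transform has this property.\footnote{Reference~\cite{FMem} uses a probability density of Klein--Gordon type. Putting that density in (iii) would divide every $\tilde\T$ by $c$. This leaves all two-dimensional densities unchanged and adds $1/(4m^2)$ to the values of $\langle b_z^2\rangle$ found below.} Equations~(\ref{eqn:K})--(\ref{eqn:T}) and (\ref{eqn:main}) are proved in Appendices~\ref{sec:kin} and \ref{sec:conv}.

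The proof uses only Poincar\'e covariance. It applies, with the same $W$, to the quark and gluon parts of the EMT and to any other local tensor operator. Since $\varLambda_K$ is a Lorentz transformation, traces and symmetric parts factorize separately. Since the transfer $k$ carries no energy, conservation of the total EMT becomes the static equilibrium condition $\partial_i\T^{i\nu}(\bm b)=0$.

The skewness of the pair is $\xi=-k_z/(2mc)$, so $k_z^2=4m^2\xi^2/(1-\xi^2)$. The Fourier integral in Eq.~(\ref{eqn:T}) thus covers exactly the physical region of generalized parton distributions, $|\xi|<1$ and $-\varDelta^2\ge4m^2\xi^2/(1-\xi^2)$. The two-dimensional densities use only the line $\xi=0$.

\subsection{Other synchronization conventions}
\label{sec:other}

For $\zeta<1$ we may again ask for Eq.~(\ref{eqn:main}), with $W$ given by Eq.~(\ref{eqn:Wgeneral}) and $\bm b$ the spatial part of $\varLambda_K^{-1}(x-R)$. We allow any continuous choice of the boosts $\varLambda_K$ and of the spin basis, and any $\T^{\mu\nu}$ with a continuous Fourier transform.

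\emph{For $\zeta<1$, no wave-packet-independent $\T^{\mu\nu}$ reproduces the total EMT of any massive target, whatever its spin and form factors.}

The proof is in Appendix~\ref{sec:nogo}. The reason for the difference is that light front boosts act linearly on $\bm p$. They map segments to segments, and so they preserve the assignment $(\bm p,\bm p')\mapsto\bm K$. The boosts available on a spacelike plane do not. The need for light front synchronization in two dimensions was shown in Ref.~\cite{FMem}.

\subsection{Reduction to two dimensions}
\label{sec:2d}

Integrate Eq.~(\ref{eqn:main}) over $z$, using $\d b_z=(K_z/m)\d z$. The intrinsic EMT then no longer depends on $\bm K$ or $R_z$, and
\begin{subequations}
\begin{align}
  \int\d z\,\langle\hat T^{\mu\nu}\rangle
  &=\int\d^2\bm R_\perp\,\tr\Big[Q^{\mu\nu}{}_{\alpha\beta}(\bm R_\perp,\tau)
  \int\d b_z\,\T^{\alpha\beta}(\bm x_\perp-\bm R_\perp,b_z)\Big]\,,
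  \\
  Q^{\mu\nu}{}_{\alpha\beta}
  &=\int\d^3\bm K\,\d R_z\,\frac{m}{K_z}\,(\varLambda_K)^\mu{}_\alpha(\varLambda_K)^\nu{}_\beta\,W\,.
\end{align}
\end{subequations}
This is a position-space convolution of the kind found in Ref.~\cite{FM}. That work uses a matrix $\bar\varLambda=\varLambda_KM$ in place of $\varLambda_K$, where $M$ is the identity except for $M^3{}_0=-\kappa/2$. This moves a recoil term from the intrinsic EMT into the smearing function. Its densities $t^{\mu\nu}$ are therefore fixed combinations of ours at $k_z=0$. For $a,b\in\{0,1,2\}$,
\begin{subequations}
\label{eqn:convert}
\begin{gather}
  \tilde t^{ab}=\tilde\T^{ab}\,,\qquad
  \tilde t^{a3}=\tilde\T^{a3}+\tfrac\kappa2\tilde\T^{a0}\,,\qquad
  \tilde t^{3a}=\tilde\T^{3a}+\tfrac\kappa2\tilde\T^{0a}\,,
  \\
  (1+\kappa)\,\tilde t^{33}=\tilde\T^{33}+\tfrac\kappa2\big(\tilde\T^{03}+\tilde\T^{30}\big)+\tfrac{\kappa^2}{4}\tilde\T^{00}\,.
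\end{gather}
\end{subequations}
The factor in the last line is printed as $1-\kappa$ in Ref.~\cite{FM}. The condition imposed there, that smearing preserve the metric, gives $1+\kappa$, because $(MgM^{\rm T})^{33}=-1+\kappa$ and $g^{33}=-1$.

\section{Energy-momentum tensor of spin-zero targets}
\label{sec:zero}

From here on, form factors are evaluated at $\varDelta^2=-\bm k^2$, and we set
\begin{align}
  \varepsilon=c-w_z=1+\frac{\kappa}{1+c}\,,\qquad \bm\pi=(\bm w_\perp,c)\,.
\end{align}
These are the energy and the vector momentum of $P/m$. The standard spin-zero matrix element~\cite{Polyakov} gives
\begin{align}
  \tilde\T^{\mu\nu}=\frac{P^\mu P^\nu}{m}A+\frac{k^\mu k^\nu+\bm k^2g^{\mu\nu}}{4m}D\,.
\end{align}
By Eq.~(\ref{eqn:dictionary}), the sixteen components are
\begin{subequations}
\begin{align}
  \tilde\E&=m\,(c\,\varepsilon A+\kappa D)\,,
  &\tilde{\bm\P}&=mc\,\bm\pi A+\frac{k_z\bm k}{4m}D\,,
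  \\
  \tilde{\bm{\mathcal F}}_E&=m\,\varepsilon\,\bm wA\,,
  &\tilde S^{ij}&=m\,w^i\pi^jA+\frac{k^ik^j-\delta^{ij}\bm k^2}{4m}D\,.
\end{align}
\end{subequations}
The fluxes proportional to $\bm w$ are divergence-free recoil terms. At $k_z=0$, Eq.~(\ref{eqn:convert}) removes them and reproduces the spin-zero results of Ref.~\cite{FM}.

The $P_z$ density has the transform $\tilde\P_z=m[A+\kappa_z(A+D)]$. Its second moments, divided by $m$, therefore obey
\begin{align}
  \langle b_z^2\rangle_{P_z}-\langle b_x^2\rangle_{P_z}=-\frac{1+D(0)}{2m^2}\,.
\end{align}
A free scalar has $A=1$ and $D=-1$~\cite{Polyakov}, and its $P_z$ density is exactly $m\,\delta^3(\bm b)$.

\section{Energy-momentum tensor of spin-half targets}
\label{sec:half}

By the Gordon identity, the standard matrix element of the symmetric EMT~\cite{Polyakov} is
\begin{align}
  \langle\bm p',\lambda'|\hat T^{\mu\nu}(0)|\bm p,\lambda\rangle
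  =\bar u'\Big[(P^\mu\gamma^\nu+\gamma^\mu P^\nu)J-\frac{P^\mu P^\nu}{m}B
  +\frac{\varDelta^\mu\varDelta^\nu-\varDelta^2g^{\mu\nu}}{4m}D\Big]u\,,
\end{align}
with $J=(A+B)/2$, $A(0)=1$ and $B(0)=0$. For the pair (\ref{eqn:pair}), Appendix~\ref{sec:spinor} gives
\begin{align}
  \label{eqn:bilinears}
  N\equiv\frac{\bar u'u}{2m}=c-\varSigma_z\,,\qquad
  \varGamma^\mu\equiv\frac{\bar u'\gamma^\mu u}{2m}=(1;\bm\varSigma-\bm w)\,,\qquad
  \bm\varSigma=\frac{\bm\sigma\times\i\bm k}{2m}\,.
\end{align}
The intrinsic EMT is therefore
\begin{align}
  \label{eqn:half}
  \tilde\T^{\mu\nu}=(P^\mu\varGamma^\nu+\varGamma^\mu P^\nu)J
  +N\Big[\frac{k^\mu k^\nu+\bm k^2g^{\mu\nu}}{4m}D-\frac{P^\mu P^\nu}{m}B\Big]\,.
\end{align}
For polarization $\hat{\bm s}$, replace $\bm\sigma$ by $\hat{\bm s}$.

\subsection{Momentum densities and fluxes}

With $\bm\chi=(\bm\varSigma_\perp-\bm w_\perp,1)$, Eqs.~(\ref{eqn:dictionary}) and (\ref{eqn:half}) give
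\begin{subequations}
\label{eqn:halfcomponents}
\begin{align}
  \tilde{\bm\P}&=m\big[(c\bm\chi+\bm\pi)J-Nc\,\bm\pi B\big]+N\,\frac{k_z\bm k}{4m}D\,,
  \\
  \tilde{\bm{\mathcal F}}_E&=m\big[(1+w_z-\varSigma_z)\bm w+\varepsilon(\bm\varSigma-\bm w)\big]J-mN\varepsilon\,\bm wB\,,
  \\
  \tilde S^{ij}&=m\big[w^i\chi^j+(\varSigma^i-w^i)\pi^j\big]J-mNw^i\pi^jB
  +N\,\frac{k^ik^j-\delta^{ij}\bm k^2}{4m}D\,.
\end{align}
\end{subequations}
At $k_z=0$ we have $\tilde\P_z=m(A+\varSigma_zB)$ and $\tilde{\bm\P}_\perp=m\bm\varSigma_\perp J$. These and the transverse stresses agree with Ref.~\cite{FM}.

\subsection{Energy density}

The three-dimensional energy density has the transform
\begin{align}
  \label{eqn:energy}
  \tilde\E=m\big[2c+(c-1)w_z-c\varSigma_z\big]J+mN\big(\kappa D-c\,\varepsilon B\big)\,.
\end{align}
Its integral over $b_z$ is obtained by setting $k_z=0$:
\begin{align}
  \tilde\E\big|_{k_z=0}=m\Big[A+\varSigma_z(B-J)+\kappa(1-\varSigma_z)\big(D-\tfrac12B\big)\Big]\,.
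\end{align}
When $B=0$, as in the proton model of Ref.~\cite{FM}, this equals the energy density given there. To compare in the convention of that work, however, we must apply Eq.~(\ref{eqn:convert}), which subtracts $\kappa\tilde\P_z/2$:
\begin{align}
  \label{eqn:corrected}
  \tilde t^{00}-\tilde t^{03}=m\big[A+\varSigma_z(B-J)+\kappa(1-\varSigma_z)D-\kappa J\big]\,.
\end{align}
The last term is absent from Eq.~(2) of Ref.~\cite{FM}, whose explicit matrix element omits the helicity-independent term $J\varDelta^2(P^\mu n^\nu+n^\mu P^\nu)/(2P_z)$. A free fermion provides a check. The trace of its matrix element must be $m\bar u'u$, which is $2m^2$ for equal helicities at $\varDelta_z=0$. Without the term, the trace would be $2P^2=2m^2(1+\kappa)$. In the convention of Ref.~\cite{FM}, the term raises the mean square transverse energy radius by $1/(2m^2)$ and leaves the dipole moment unchanged.

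\subsection{Longitudinal size of the proton}

Write $A'=\d A/\d\varDelta^2$ at $\varDelta^2=0$. Through second order in $\bm k$, Eqs.~(\ref{eqn:halfcomponents}) and (\ref{eqn:energy}) give
\begin{align}
  \frac{\tilde\P_z}{m}\simeq1-A'\bm k^2+\kappa_z\big(\tfrac12+D(0)\big)\,,\qquad
  \frac{\tilde\E}{m}\simeq1-\tfrac12\varSigma_z-A'\bm k^2+\tfrac12\kappa_z+\kappa D(0)\,.
\end{align}
The second moments are thus independent of polarization:
\begin{align}
  \label{eqn:radii}
  \langle b_x^2\rangle_{P_z}=2A'\,,\qquad
  \langle b_x^2\rangle_E=2A'-\frac{D(0)}{2m^2}\,,\qquad
  \langle b_z^2\rangle_{P_z}=\langle b_z^2\rangle_E=2A'-\frac{1+2D(0)}{4m^2}\,.
\end{align}
The $D$-term enlarges the energy density equally in all directions, but it stretches the $P_z$ density only along $z$. The $P_z$ density is prolate if $D(0)<-1/2$.

As an illustration, take the parameters that Ref.~\cite{FM} adopts from the model of Mamo and Zahed~\cite{Mamo}, $A'=2/(1.124~{\rm GeV})^2$ and $D(0)=-4$. Equation~(\ref{eqn:radii}) then gives $\langle b_x^2\rangle_{P_z}=(0.35~{\rm fm})^2$, $\langle b_x^2\rangle_E=(0.46~{\rm fm})^2$ and $\langle b_z^2\rangle=(0.45~{\rm fm})^2$.

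\subsection{The asymmetric EMT}

The asymmetric EMT adds $\bar u'(\gamma^\mu P^\nu-P^\mu\gamma^\nu)u\,S(\varDelta^2)$ to the matrix element~\cite{FM}. The only change in Eq.~(\ref{eqn:half}) is that the first term becomes
\begin{align}
  (J-S)\,P^\mu\varGamma^\nu+(J+S)\,\varGamma^\mu P^\nu\,.
\end{align}
The smearing function is the same.

\section{Energy-momentum tensor for arbitrary spin}
\label{sec:any}

For any spin, Eq.~(\ref{eqn:T}) can be expressed through Breit frame amplitudes. Let $\tilde\T^{\mu\nu}_{\rm BF}(\bm k)$ be the matrix element between canonical spin states with instant form momenta $-\bm k/2$ and $+\bm k/2$, divided by $2m$. A complete parametrization of such matrix elements is given in Ref.~\cite{CLLM}. Let $L$ be the pure boost that takes $\bar n$ to $P/\sqrt{P^2}$, with $P$ as in Eq.~(\ref{eqn:pair}). We prove in Appendix~\ref{sec:spin} that
\begin{subequations}
\label{eqn:anyspin}
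\begin{gather}
  \tilde\T^{\mu\nu}(\bm k)=L^\mu{}_\alpha L^\nu{}_\beta\;U\,\tilde\T^{\alpha\beta}_{\rm BF}(\bm k)\,U\,,
  \\
  U=\e^{-\i\theta\,\Sp\cdot\hat e}\,,\qquad
  \hat e=\frac{\bm k\times\hat e_z}{|\bm k_\perp|}\,,\qquad
  \tan\theta=\frac{|\bm k_\perp|}{2mc}\,,
\end{gather}
\end{subequations}
with $0\le\theta<\pi/2$. The same matrix $U$ stands on both sides, even at nonzero skewness. At $k_z=0$ it is the familiar Melosh rotation~\cite{Melosh,ChenLorce}.

Now consider the total symmetric EMT, with parity and time reversal invariance and finite second moments. Cotogno, Lorc\'e and Lowdon~\cite{CLL} proved that Poincar\'e symmetry fixes its matrix element through first order in the transfer, for any spin. In the Breit frame their result reads
\begin{align}
  \tilde\T^{\mu\nu}_{\rm BF}=m\,\bar n^\mu\bar n^\nu+\tfrac12(\bar n^\mu a^\nu+a^\mu\bar n^\nu)+O(k^2)\,,
\end{align}
where $a$ is the purely spatial instant form vector $\bm a=\Sp\times\i\bm k$. Its tilted components are $a^\mu=(a_z;\bm a)$. In Eq.~(\ref{eqn:anyspin}), $L=1+O(k^2)$ and $U=1-a_z/(2m)+O(k^2)$. Hence, up to $O(k^2)$,
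\begin{align}
  \tilde\P_z=m\,,\qquad
  \tilde{\bm\P}_\perp=\tfrac12\bm a_\perp\,,\qquad
  \tilde\E=m-\tfrac12a_z\,.
\end{align}
The energy and $P_z$ densities both integrate to $m$, and their first moments are
\begin{align}
  \label{eqn:dipole}
  \int\d^3\bm b\;\bm b\,\P_z=0\,,\qquad
  \int\d^3\bm b\;\bm b\,\E=-\tfrac12\,\hat e_z\times\Sp\,.
\end{align}
The origin is the center of $P_z$ in all three directions. For $\Sp=\hat{\bm s}/2$ we recover the value $-1/4$ of Ref.~\cite{FM}.

The third dimension shows what this dipole moment is. The density of instant form momentum on the plane $\tau=0$ is $\T^{0i}=(\bm\P_\perp,\P_z-\E)$, with transform $\frac12a^i+O(k^2)$. The angular momentum about the $x$ axis is therefore
\begin{align}
  \int\d^3\bm b\;b_y\,(\P_z-\E)-\int\d^3\bm b\;b_z\,\P_y
  =\tfrac12\mathcal S_x+\tfrac12\mathcal S_x\,.
\end{align}
The energy dipole moment supplies exactly half of the transverse spin. The other half is a longitudinal moment of the transverse momentum density, which is lost when $z$ is integrated out. Distributions of transverse angular momentum in the phase space approach are studied in Ref.~\cite{LMSW}.

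\section{Conclusions}
\label{sec:end}

Light front synchronization separates the wave packet from the internal structure of a massive target in all three spatial dimensions, for any spin. The smearing function is fixed by free motion, momentum support and the position marginal. Under these conditions no other linear synchronization convention permits the separation.

The densities are given in closed form by Eqs.~(\ref{eqn:T}) and (\ref{eqn:anyspin}). They are static, they obey the equilibrium equation, and their longitudinal integrals determine the two-dimensional densities of Ref.~\cite{FM}. They require no input beyond the usual form factors. Their longitudinal moments supply half of the transverse spin sum rule and express the $D$-term as a deformation of the $P_z$ density.

The construction has a cost: the smearing function must depend on momentum, and like any Wigner function it can be negative. The densities are intrinsic in the precise sense of Eq.~(\ref{eqn:main}), and they should not be read as the expectation value in a single state that is both localized and at rest.

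\appendix

\section{Basic identities}
\label{sec:basic}

The light front boost from rest to momentum $\bm K$ is~\cite{FM}
\begin{align}
  \label{eqn:boost}
  (\varLambda_K)^\mu{}_\nu=
  \begin{bmatrix}
    K_z/m&0&0&0\\
    K_x/m&1&0&0\\
    K_y/m&0&1&0\\
    (K_z-E(\bm K))/m&-K_x/K_z&-K_y/K_z&m/K_z
  \end{bmatrix}.
\end{align}
It acts linearly on vector momenta:
\begin{align}
  \label{eqn:action}
  \bm q_\perp\mapsto\bm q_\perp+\frac{q_z}{m}\bm K_\perp\,,\qquad
  q_z\mapsto\frac{q_z}{m}K_z\,.
\end{align}
On a displacement $x-R$ with no time component, $\varLambda_K^{-1}$ gives Eq.~(\ref{eqn:b}).

Represent a four-momentum by the matrix $E+\bm p^{\rm IF}\cdot\bm\sigma$. The boost $\varLambda_p$ then corresponds to the $SL(2,\mathbb C)$ matrix
\begin{align}
  \label{eqn:sl2}
  h(p)=\frac{1}{\sqrt{mp_z}}\begin{bmatrix}p_z&0\\p_x+\i p_y&m\end{bmatrix}.
\end{align}
These matrices form a group, and $|\bm p,\lambda\rangle$ is obtained from a state at rest by applying $h(p)$. Light front boosts therefore leave $\lambda$ unchanged~\cite{Soper}.

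With $\bm v=\bm p_\perp/p_z$ and $\bm v'=\bm p'_\perp/p'_z$, on-shell momenta obey
\begin{align}
  \label{eqn:dot}
  p\cdot p'=\frac{p_zp'_z}{2}\Big[(\bm v'-\bm v)^2+\frac{m^2}{p_z^2}+\frac{m^2}{p_z'^2}\Big]\,.
\end{align}
Let $\bm d=\bm v'-\bm v+m(1/p_z-1/p'_z)\hat e_z$. The spinor products of Lepage and Brodsky~\cite{LB}, written with Pauli matrices, are
\begin{subequations}
\label{eqn:LB}
\begin{align}
  \bar u'u&=\sqrt{p_zp'_z}\,\Big[\frac m{p_z}+\frac m{p'_z}-(\bm\sigma\times\i\bm d)_z\Big]\,,
  \\
  \bar u'(n\cdot\gamma)u&=2\sqrt{p_zp'_z}\,,
  \\
  \bar u'\bm\gamma_\perp u&=\sqrt{p_zp'_z}\,\big[\bm v+\bm v'+(\bm\sigma\times\i\bm d)_\perp\big]\,.
\end{align}
\end{subequations}

\section{Proofs of the density formulas}
\label{sec:proof}

We use the following fact several times. If a sesquilinear form with a continuous kernel vanishes for all wave packets, then its kernel vanishes. Indeed, applying it to $\phi_1+\i^r\phi_2$ for $r=0,1,2,3$ isolates the cross term, and $\phi_1$ and $\phi_2$ can be concentrated near any two momenta and helicities.

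\subsection{Uniqueness of the smearing function}
\label{sec:unique}

For every $\zeta$, the allowed momenta form a convex set, which is $\mathbb R^3$ for $\zeta<1$ and a half-space for $\zeta=1$. The function $E(\bm p)$ is strictly convex on it. To see this, move along a straight line in $\bm p$, so that the four-momentum obeys $\ddot p=\ddot E\,n$. Differentiating $p^2=m^2$ twice gives $\ddot E=-\dot p^2/(n\cdot p)$. This is positive because tangents to the mass shell are spacelike.

The velocity is $v^i=K^i/(n\cdot K)$, so
\begin{align}
  f(\bm K)\equiv E(\bm p')-E(\bm p)-\bm\varDelta\cdot\bm\nabla E(\bm K)=\frac{\varDelta\cdot K}{n\cdot K}\,.
\end{align}
For $\bm p\neq\bm p'$, the mean value theorem gives a zero of $f$ on the segment from $\bm p$ to $\bm p'$. Strict convexity makes $f$ strictly monotonic on the segment, so the zero is unique. For $\bm p=\bm p'$ the segment is a single point. Thus $\bm K(\bm p,\bm p')$ is well defined and continuous, and Eq.~(\ref{eqn:Wgeneral}) satisfies (i)--(iii).

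Conversely, suppose that Eq.~(\ref{eqn:kernel}) satisfies (i)--(iii). Fix $\bm p$ and $\bm p'$, and take a test function of $\bm K$ whose compact support does not meet the segment between them. Choose $\phi_1$ and $\phi_2$ in balls about $\bm p$ and $\bm p'$, small enough that their convex hull also avoids this support. By (ii), $W$ vanishes against the test function for each packet $\phi_1+\i^r\phi_2$, and hence so does the cross term. By continuity, $\mu(\bm p,\bm p';\cdot)$ vanishes against it too. So $\mu$ is supported on the segment.

Condition (i) says that $f(\bm K)\,\mu=0$. A measure with these two properties is a multiple of the point mass at $\bm K(\bm p,\bm p')$. Condition (iii) fixes the multiple to be $\delta^\sigma_\lambda\delta^{\sigma'}_{\lambda'}$, which proves Eq.~(\ref{eqn:Wgeneral}).

\subsection{Rest frame kinematics}
\label{sec:kin}

Let $\zeta=1$. The point (\ref{eqn:K}) lies on the segment. With $r=\sqrt{p_z}+\sqrt{p'_z}$, it satisfies
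\begin{align}
  \frac{\bm K_\perp}{K_z}-\bm v=\frac{\sqrt{p'_z}}{r}(\bm v'-\bm v)\,,\qquad
  \frac{\bm K_\perp}{K_z}-\bm v'=-\frac{\sqrt{p_z}}{r}(\bm v'-\bm v)\,.
\end{align}
Equation~(\ref{eqn:dot}) then gives
\begin{align}
  K\cdot p=\frac{K_z}{2}\Big[\frac{p_zp'_z}{r^2}(\bm v'-\bm v)^2+\frac{m^2}{p_z}+\frac{m^2}{p'_z}\Big]=K\cdot p'\,,
\end{align}
which proves Eq.~(\ref{eqn:K}).

Set $p_-=\varLambda_K^{-1}p$, $p_+=\varLambda_K^{-1}p'$ and $k=p_+-p_-$. Since $K\cdot\varDelta=0$, we have $\bar n\cdot k=0$, and so $k^\mu=(k_z;\bm k)$. By Eq.~(\ref{eqn:action}), $p_{+z}p_{-z}=m^2$, which gives
\begin{align}
  \label{eqn:pz}
  p_{\pm z}=mc\pm\tfrac12k_z\,.
\end{align}
Because Eq.~(\ref{eqn:action}) is linear, $m\hat e_z$ lies on the segment from $\bm p_-$ to $\bm p_+$. Together with Eq.~(\ref{eqn:pz}), this implies
\begin{align}
  \label{eqn:s}
  \bm p_\pm=m\hat e_z+\big(s\pm\tfrac12\big)\bm k\,,\qquad s=\frac{k_z}{4m(1+c)}\,.
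\end{align}
(If $k_z=0$, the weights in Eq.~(\ref{eqn:K}) are equal and $s=0$ directly.) The average four-momentum is therefore $P=m\bar n+sk+yn$ for some number $y$. The condition $P^2=m^2+\bm k^2/4$ is linear in $y$ and gives $y=\bm k^2/[4m(1+c)]$. This is Eq.~(\ref{eqn:pair}).

Conversely, for any $\bm k$, the momenta (\ref{eqn:pair}) are on shell and have $\bm K(\bm p_-,\bm p_+)=m\hat e_z$. Since boosts preserve segments and scalar products, $(\bm K,\bm k)\mapsto(\bm p,\bm p')$ is a bijection.

The Jacobian of this map is block triangular. The longitudinal block is $(K_z,k_z)\mapsto K_z(c\mp k_z/2m)$, with determinant $K_z/(mc)$. Each transverse block has determinant
\begin{align}
  \big(s+\tfrac12\big)\Big(c-\frac{k_z}{2m}\Big)-\big(s-\tfrac12\big)\Big(c+\frac{k_z}{2m}\Big)=c-\frac{sk_z}{m}=1\,.
\end{align}
Thus $\d^3\bm p\,\d^3\bm p'=K_z\,\d^3\bm K\,\d^3\bm k/(mc)$, which proves Eq.~(\ref{eqn:W}). Integrating that equation over $\bm R$ produces $(2\pi)^3(m/K_z)\delta^3(\bm k)$ and gives the momentum marginal.

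\subsection{The convolution formula}
\label{sec:conv}

By Eq.~(\ref{eqn:W}), $W$ is smooth, has compact support in $\bm K$, and decreases rapidly in $\bm R$. The right-hand side of Eq.~(\ref{eqn:main}) is therefore well defined.

Insert Eq.~(\ref{eqn:Wgeneral}) into it. We have $\varDelta=\varLambda_Kk$ with $\bar n\cdot k=0$, so $\varDelta\cdot(x-R)=-\bm k\cdot\bm b$. Also $\d^3\bm R=m\,\d^3\bm b/(n\cdot K)$. Hence
\begin{align}
  \int\d^3\bm R\;\e^{\i\varDelta\cdot R}\,\T^{\alpha\beta}(\bm b)
  =\frac{m}{n\cdot K}\,\e^{\i\varDelta\cdot x}\,\tilde\T^{\alpha\beta}(\bm k)\,.
\end{align}
Comparing with Eq.~(\ref{eqn:physical}), we find that Eq.~(\ref{eqn:main}) holds for all packets if and only if
\begin{align}
  \label{eqn:criterion}
  \langle\bm p',\lambda'|\hat T^{\mu\nu}(0)|\bm p,\lambda\rangle
  =2m\,\frac{\sqrt{(n\cdot p)(n\cdot p')}}{n\cdot K}\,
  (\varLambda_K)^\mu{}_\alpha(\varLambda_K)^\nu{}_\beta\,\tilde\T^{\alpha\beta}_{\lambda'\lambda}(\bm k)
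\end{align}
for all $\bm p$ and $\bm p'$. This criterion is valid for every $\zeta$.

For $\zeta=1$ the fraction equals one, by Eq.~(\ref{eqn:K}). Since $p=\varLambda_Kp_-$ and $p'=\varLambda_Kp_+$, and since light front boosts leave helicities unchanged, Lorentz covariance gives
\begin{align}
  \langle\bm p',\lambda'|\hat T^{\mu\nu}(0)|\bm p,\lambda\rangle
  =(\varLambda_K)^\mu{}_\alpha(\varLambda_K)^\nu{}_\beta\,
  \langle\bm p_+,\lambda'|\hat T^{\alpha\beta}(0)|\bm p_-,\lambda\rangle\,.
\end{align}
So Eq.~(\ref{eqn:criterion}) holds exactly when $\tilde\T$ is given by Eq.~(\ref{eqn:T}). This proves Eq.~(\ref{eqn:main}) and the uniqueness of the intrinsic EMT.

\subsection{Failure for spacelike planes}
\label{sec:nogo}

Let $\zeta<1$, so that $n$ is timelike. The momenta $\bm p$ are related by a constant linear map to the Cartesian momenta in the rest frame of $n$. The point $K(p,p')$ is unaffected by such a map, so we may work in that frame with instant form components.

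Let $X^{\mu\nu}(p',p)$ be the matrix element of the total EMT, regarded as a matrix in spin space. At $\varDelta=0$ it is $2p^\mu p^\nu$ times the identity. Its Lorentz trace $X^\rho{}_\rho$ is therefore invertible for small $|\varDelta^2|$. Define
\begin{align}
  Z^{\mu\nu}=\tr\big[(X^\rho{}_\rho)^{-1}X^{\mu\nu}\big]\,.
\end{align}
Wigner rotations and changes of spin basis cancel in this trace, so $Z^{\mu\nu}$ is a covariant tensor function of $P$ and $\varDelta$. Its symmetric part has the form
\begin{align}
  \alpha(\varDelta^2)\frac{P^\mu P^\nu}{P^2}+\beta(\varDelta^2)\,g^{\mu\nu}
  +\text{terms containing }\varDelta^\mu\text{ or }\varDelta^\nu\,.
\end{align}
Contract this twice with $P/\sqrt{P^2}$, and twice with a unit vector orthogonal to $P$ and $\varDelta$. The forward limit then shows that $\beta\to0$ and $\alpha\to2j+1$, where $j$ is the spin. Since $K\cdot\varDelta=0$,
\begin{align}
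  \label{eqn:KKZ}
  K_\mu K_\nu Z^{\mu\nu}=\alpha\,\frac{(K\cdot P)^2}{P^2}+\beta\,m^2\,.
\end{align}

Suppose that Eq.~(\ref{eqn:criterion}) holds. Its scalar prefactor cancels in $Z^{\mu\nu}$, so the left-hand side of Eq.~(\ref{eqn:KKZ}) is a function of $\bm k$ alone. Fix a small $|\bm\varDelta|>0$ and consider the pairs $\bm p=\bm q-\bm\varDelta/2$ and $\bm p'=\bm q+\bm\varDelta/2$ with $\bm q\cdot\bm\varDelta=0$. Each has $\varDelta^2=-\bm\varDelta^2$, and by symmetry $\bm K=\bm q$.

For $\bm q=0$, the four-vectors $K$ and $P$ are parallel and Eq.~(\ref{eqn:KKZ}) equals $(\alpha+\beta)m^2$. As the direction of $\bm\varDelta$ varies, $\bm k$ covers the whole sphere $|\bm k|=|\bm\varDelta|$. The function of $\bm k$ thus has this value everywhere on the sphere.

For $\bm q\neq0$, the vector $\bm k$ lies on the same sphere. Now $K$ and $P$ have the same nonzero spatial part and different energies, so they are not parallel and $(K\cdot P)^2>m^2P^2$. The two values of Eq.~(\ref{eqn:KKZ}) can agree only if $\alpha=0$, which contradicts $\alpha\to2j+1$.

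\subsection{Spin-half products}
\label{sec:spinor}

For the pair $p_\pm$, Eqs.~(\ref{eqn:pz}) and (\ref{eqn:s}) and the identity $sk_z=m(c-1)$ give
\begin{align}
  \label{eqn:pairids}
  \sqrt{p_zp'_z}=m\,,\qquad \frac m{p_z}+\frac m{p'_z}=2c\,,\qquad
  m\bm d=\bm k\,,\qquad \bm v+\bm v'=-2\bm w_\perp\,.
\end{align}
Equation~(\ref{eqn:LB}) then yields $N$, $\varGamma^0$ and $\bm\varGamma_\perp$ as stated in Eq.~(\ref{eqn:bilinears}).

The last component follows from the Dirac equation, $P\cdot\varGamma=mN$. From Eq.~(\ref{eqn:defs}) and $\bm k\cdot\bm\varSigma=0$, we have $\bm w_\perp\cdot\bm\varSigma_\perp=(1-c)\varSigma_z$ and $\bm w_\perp^2=(1-c)w_z$. Therefore
\begin{align}
  \frac{P\cdot\varGamma}{m}=c-c\,\varGamma^3-c\,w_z+(c-1)\varSigma_z\,.
\end{align}
Setting this equal to $c-\varSigma_z$ gives $\varGamma^3=\varSigma_z-w_z$.

\subsection{Arbitrary spin}
\label{sec:spin}

Multiplying the matrices (\ref{eqn:sl2}) and using Eq.~(\ref{eqn:pairids}), we find
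\begin{align}
  h(p_-)^{-1}h(p_+)
  =\begin{bmatrix}c+k_z/2m&0\\(k_x+\i k_y)/m&c-k_z/2m\end{bmatrix}
  =c+\varSigma_z+\frac{\bm\sigma\cdot\bm k}{2m}\,.
\end{align}
Let $\ell$ be the pure boost from rest to instant form momentum $\bm k/2$, so that $\ell^2=\sqrt{1+\kappa}+\bm\sigma\cdot\bm k/(2m)$. Let $\varOmega=\exp(\i\theta\,\bm\sigma\cdot\hat e/2)$. If $\bm k_\perp=0$, then $\theta=0$ and any transverse $\hat e$ may be used. The definition of $\theta$ gives $c+\varSigma_z=\sqrt{1+\kappa}\,\varOmega^2$. Since $\bm\sigma\cdot\hat e$ anticommutes with $\bm\sigma\cdot\bm k$,
\begin{align}
  h(p_-)^{-1}h(p_+)=\varOmega\,\ell^2\,\varOmega\,.
\end{align}
With $G=h(p_-)\,\varOmega\,\ell$, this can be written as
\begin{align}
  \label{eqn:split}
  h(p_+)=G\,\ell\,\varOmega\,,\qquad h(p_-)=G\,\ell^{-1}\varOmega^{-1}\,.
\end{align}

Thus $G$ maps the two Breit frame momenta to $p_\pm$. It fixes their difference $k$ and takes $\bar n$ to $P/\sqrt{P^2}$. Each factor in $G$ also fixes $\hat e$, because $\varOmega$ is a rotation about $\hat e$, and both $\bm k$ and $\bm p_{-\perp}$ are orthogonal to $\hat e$. A proper orthochronous Lorentz transformation that fixes $k$ and $\hat e$ is a pure boost in the plane orthogonal to them. Hence $G$ acts on vectors as $L$.

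In the representation of the target spin, $\varOmega$ is $U^{-1}$. By Eq.~(\ref{eqn:split}), the state $|\bm p_-,\lambda\rangle$ is $G$ applied to a canonical Breit frame state whose spin has been rotated by $U$. The state $|\bm p_+,\lambda'\rangle$ is obtained in the same way with $U^{-1}$. Taking the matrix element of $\hat T^{\mu\nu}(0)$ and using $(U^{-1})^\dagger=U$ gives Eq.~(\ref{eqn:anyspin}).

\end{document}
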